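# The Kovalevskaya gyrostat on so(4): bifurcation diagram, Liouville tori and their bifurcations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozlov found the bifurcation diagrams of the Kovalevskaya top on so(4). We extend his theorem to an arbitrary gyrostatic momentum. We determine the exact bifurcation diagram, the image of the momentum map, the types of all equilibria, and the bifurcations of Liouville tori. One formula gives the number of tori in every regular fibre. The main step is to prove that a single hyperplane meets every component of every fibre.

## 1. Introduction

Fix $\kappa>0$ and consider the bracket of so(4):
$$\{J_i,J_j\}=\varepsilon_{ijk}J_k,\qquad \{J_i,x_j\}=\varepsilon_{ijk}x_k,\qquad \{x_i,x_j\}=\kappa\varepsilon_{ijk}J_k .$$
Its Casimir functions are $f_1=|x|^2+\kappa|J|^2$ and $f_2=\langle x,J\rangle$. Its regular orbits are $M=\{f_1=a,\ f_2=b\}\cong S^2\times S^2$, where $a>2\sqrt\kappa|b|$. The Kovalevskaya gyrostat has the Hamiltonian
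$$H=J_1^2+J_2^2+2J_3^2+2\lambda J_3+2x_1,\qquad \lambda\in\mathbb R .$$
It is known to be integrable; see [3] for a Lax pair. The constant $c_1$ of [1] has been removed by rescaling $x$ and $\kappa$.

**Previous results.**

- For $\lambda=0$, Kozlov [1] found the bifurcation diagrams, the types of the equilibria, the bifurcations of tori and the loop molecules. Kibkalo [2] then computed the Fomenko–Zieschang invariants.
- For $\kappa=0$ the system is the Kovalevskaya–Yehia gyrostat on e(3). Its topology was described by Kharlamov, Ryabov and others [4, 5].
- For $\kappa<0$ and $\lambda=0$, see Ryabov–Savushkin [6] and Kibkalo [7]. The Poisson map of [3], which relates that case to a system on e(3), is not real when $\kappa>0$.
- Ryabov and Nikolaenko [8] recently parametrized the discriminant set of another extension of the gyrostat, on e(3) with $b=0$.

**What is new.** To my knowledge, the topology for $\kappa>0$ and $\lambda\ne0$ has not been determined. Theorems 1–3 extend Kozlov's results on the diagram, the equilibria and the bifurcations to every $\lambda$ and every regular orbit. They say exactly which parts of the discriminant curves are critical values. The proofs do not use the results for $\lambda=0$. I do not compute the numerical marks of the molecules.

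The polynomials $V$ and $Q$ below go back to Kovalevskaya. Counting tori from the real points of an algebraic curve is in the spirit of Audin [9]. Our critical motions are analogues of the solutions of P. V. Kharlamov and E. I. Kharlamova on e(3); see [5].

## 2. Results

Put
$$p=J_3,\qquad r=p+\lambda,\qquad z=x_1+pr,\qquad u=rJ_1-x_3 .$$
Then $H=J_1^2+J_2^2+2z$ and $f_2=J_1z+J_2x_2-pu$. With $\dot f=\frac12\{f,H\}$, the equations of motion are
$$\begin{aligned}
\dot J_1&=-rJ_2, & \dot x_1&=J_2x_3-(p+r)x_2,\\
\dot J_2&=u, & \dot x_2&=(p+r)x_1-J_1x_3-\kappa p,\\
\dot p&=x_2, & \dot x_3&=J_1x_2-J_2(x_1-\kappa).
\end{aligned}$$
They give
$$\dot z=J_2x_3,\qquad \dot u=(x_1-r^2-\kappa)J_2. \tag{1}$$
We use the integral
$$G=z^2+u^2+(r^2+\kappa)J_2^2+2J_1f_2 .$$
Indeed, $\dot G=2J_2[z(x_3-rJ_1)+u(x_1+pr)]=0$. For $\lambda=0$, the integral of [1] is $K=(H-\kappa)^2+4f_1-4G$.

To a value $(h,g)$ of $(H,G)$ attach
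$$\begin{aligned}
V(t)&=\tfrac14(h-t^2)^2+2bt-g,\\
Q(s)&=s^3-hs^2+gs-b^2,\\
D(s,v)&=s^2+(\lambda^2+\kappa-h)s+g-a-2\lambda v .
\end{aligned}$$
Regard $D$ as a function on the real curve $E=\{v^2=Q(s)\}$.

The cubic $Q$ is the resolvent of $V$: if $V$ has roots $t_1,\dots,t_4$, then $Q$ has roots $(t_1+t_j)^2/4$, $j=2,3,4$. So $Q$ has simple roots exactly when $V$ does.

Call $(h,g)$ **simple** if $V$ has real roots and they are all simple. For a simple value, let $\nu\in\{1,2\}$ be the number of intervals on which $V<0$. Then $E$ consists of an unbounded branch $E_\infty\subset\{s\ge0\}$ and, if $\nu=2$, an oval. The function $D$ has a pole of order four at infinity, so it has at most four zeros on $E$, counted with multiplicity. It tends to $+\infty$ at both ends of $E_\infty$.

Define three sets.

**$\Sigma_1$** consists of the values $(h,g)=(t^2+2w,\ w^2+2bt)$, where $tw=b$, such that the quartic
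$$d(p)=(w-p^2-\lambda p)^2+t^2(p+\lambda)^2+\kappa(t^2+p^2)-a$$
has a real root. The value determines $(t,w)$, except for the sign of $t$ when $b=w=0$. We write
$$\eta=t^2-w,\qquad \Delta=w(t^2+\lambda^2+\kappa)-a .$$

**$\Sigma_2$** consists of the simple values for which $D$ has a multiple zero on $E_\infty$.

**$\Sigma_3$** consists of the values given by
$$\begin{gathered}
\kappa s^2-as+b^2+\lambda^2\sigma^2=0,\qquad h=2s+\kappa-\lambda^2+\frac{a-2\kappa s}{\sigma},\\
g=sh-s^2+(\lambda^2-\kappa)s+a-2\lambda^2\sigma,
\end{gathered}\tag{2}$$
subject to
$$\sigma>s,\qquad \sigma\ge\kappa,\qquad Q(\zeta)<0\ \text{ for some }\zeta>\sigma. \tag{3}$$

Throughout we assume $(\lambda,b)\neq(0,0)$. The omitted case is treated in [1, §3.1].

**Theorem 1.** Consider the momentum map $(H,G)$ on a regular orbit $M$.

1. Its set of critical values is exactly $\Sigma_1\cup\Sigma_2\cup\Sigma_3$.
2. Its image consists of $\Sigma_1$ and the simple values for which $D$ has a zero on $E_\infty$.
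3. The fibre over a regular value in the image consists of exactly $\nu n/2$ tori, where $n\in\{2,4\}$ is the number of zeros of $D$ on $E_\infty$.

**Theorem 2.** The equilibria on $M$ are the following points, and all have rank zero.

1. The points $J=(t,0,p)$, $x=(w-pr,0,tr)$, where $tw=b$ and $p$ is a multiple real root of $d$. Such a point is nondegenerate if and only if $d''(p)\eta\Delta\ne0$. It is then a product of two factors. The first is a centre if $d''(p)>0$ and a saddle otherwise. The second is a centre if $\eta\Delta<0$ and a saddle otherwise.
2. If $a>\kappa^2+\kappa\lambda^2+b^2/\kappa$, the two points of $M$ with $J=(b/\kappa,J_2,-\lambda)$ and $x=(\kappa,0,0)$. They are nondegenerate, of centre–saddle type.

**Theorem 3.** Suppose that the fibre over a critical value contains no equilibrium. It contains degenerate critical points if the value lies in $\Sigma_1$ with $\eta\Delta=0$, or in $\Sigma_2$ with a zero of multiplicity at least three on $E_\infty$. Otherwise its critical set consists of nondegenerate circles, and its atoms are as follows.

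| Value | Atoms |
|---|---|
| $\Sigma_1$, $\eta\Delta<0$ | one $A$ for each choice of $t$ and each interval of $\{d\le0\}$ |
| $\Sigma_1$, $\eta\Delta>0$ | one atom for each interval of $\{d\le0\}$: $A^*$ if the interval contains exactly one root of $p^2+\eta$, and $B$ otherwise |
| $\Sigma_2$ | for each double zero on $E_\infty$: $\nu$ atoms $A$ at a local minimum of $D$, and $\nu$ atoms $B$ at a local maximum |
| $\Sigma_3$ | one $C_2$ |

### The curve (2)

Put $v=\lambda(s-\sigma)$. Then $D=0$ is the last equation of (2). Given this, the polynomial identity
$$sD=(v-\lambda s)^2+\kappa s^2-as+b^2+Q(s)-v^2 \tag{4}$$
shows that $(s,v)\in E$ is equivalent to the first equation. The derivative of $D$ along the tangent field $(2v,Q'(s))$ then equals
$$2\lambda\,[\sigma(h-2s-\kappa+\lambda^2)-a+2\kappa s].$$
Thus, when $Q$ has simple roots, **equations (2) imply that $(s,\lambda(s-\sigma))$ is a multiple zero of $D$ on $E$.**

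For $\lambda\ne0$ the converse holds on a regular orbit, since $\sigma=0$ would force $a^2=4\kappa b^2$. So $\Sigma_2$ is the part of the curve (2) where the value is simple and $s$ is at least the largest real root of $Q$.

For $\lambda=0$ we have $D=(s-\frac{h-\kappa}2)^2-\frac k4$, where $k$ is the value of $K$. Multiple zeros then give Kozlov's line $k=0$ and his two parabolas, while $\Sigma_1$ lies on his parametric curve. For $\lambda\neq0$, the line and the parabolas are replaced by the single curve (2), parametrized by an ellipse.

## 3. The hyperplane $J_2=0$

In Sections 3–5 we allow arbitrary $a$. "Fibre" and "critical" refer to the proper map $\Phi=(H,G,f_1,f_2):\mathbb R^6\to\mathbb R^4$. A *torus* is a component of a fibre that contains no critical point.

On a fibre, direct expansion gives, for every $s$,
$$Q(s)=s\,[(z-s)^2+u^2+(r^2+\kappa-s)J_2^2]-(sJ_1-b)^2. \tag{5}$$
Also $0=G-g\ge V(t)$ for one of the numbers $t=\pm(J_1^2+J_2^2)^{1/2}$. So the fibre is empty unless $V$ has a real root.

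On $\Pi=\{J_2=0\}$ put
$$t=J_1,\qquad s=t^2+p^2,\qquad v=p(z-s)+tu .$$
At a point of $\Pi$ where $(H,G,f_2)=(h,g,b)$, we have
$$z=\tfrac12(h-t^2),\qquad u^2=-V(t),\qquad pu=tz-b=-\tfrac12V'(t), \tag{6}$$
and
$$v^2=Q(s),\qquad f_1-a=x_2^2+D(s,v). \tag{7}$$
The first identity in (7) follows from (5) and $st-b=pu-t(z-s)$. For the second, expand
$$f_1-x_2^2=(z-p^2)^2+(tp-u)^2-2\lambda v+(\lambda^2+\kappa)s,$$
and note that $(z-p^2)^2+(tp-u)^2=s^2-hs+g$.

**Points with $u=0$.** By (6), $t$ is a multiple root of $V$. Equivalently, writing $w$ for the value of $z$, we have $tw=b$ and $(h,g)=(t^2+2w,w^2+2bt)$. In this case $Q=(s-w)^2(s-t^2)$. Every nonsingular point of $E$ has the form
$$s=t^2+p^2,\qquad v=-p(p^2+\eta), \tag{8}$$
and in this parametrization $D=d(p)$.

For this $t$, the points of the fibre with $J_2=u=0$ form the curve $x_2^2+d(p)=0$. They are critical, because
$$G-wH=\mathrm{const}+(z-w)^2+u^2+(r^2+\kappa-w)J_2^2-w(J_1-t)^2+2J_1(f_2-b). \tag{9}$$

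**Points with $u\ne0$.** Choose an interval $I$ of $\{V<0\}$ and a sign of $u$. Then (6) defines a map $\pi:I\to E$, $t\mapsto(s,v)$.

**Lemma 1.** The map $\pi$ is an immersion into the nonsingular part of $E$. For a simple value it is a diffeomorphism onto $E_\infty$. A point of the fibre in $\Pi$ with $u\neq0$ is critical if and only if $\pi(t)$ is a multiple zero of $D$.

*Proof.* Differentiating (6) in $t$ gives $u'=p$ and $p'=(z-s)/u$. Hence $s'=2v/u$.

At least one endpoint of $I$ is a simple root of $V$. At any such endpoint $|p|\to\infty$, so $s\to\infty$. Thus $s$ is not constant, and differentiating $v^2=Q(s)$ gives
$$\pi'=(2v,Q'(s))/u .$$
A nonconstant solution of this equation avoids the zeros of the right side. This proves the first claim. For a simple value the immersion is proper, which gives the second.

Since $\dot J_2=u\ne0$, the flow is transverse to $\Pi$. So $\Phi$ and $\Phi|_\Pi$ have the same rank. By (6), $(t,x_2,H,G,f_2)$ are local coordinates on $\Pi$. By (7), the rank drops exactly when $x_2=0$ and $(D\circ\pi)'=0$. ∎

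**Lemma 2.** The fibre over a simple regular value meets $\Pi$ in $\nu n$ circles. A torus of this fibre that meets $\Pi$ contains exactly two of them, one with $u>0$ and one with $u<0$.

*Proof.* By (7) and Lemma 1, there is one circle for each interval $I$, each sign of $u$, and each of the $n/2$ arcs of $\{D\le0\}\cap E_\infty$.

The involution $\rho:(J_2,x_2)\mapsto(-J_2,-x_2)$ preserves $\Phi$ and reverses the bracket. Its fixed points lie in $\Pi$, and each circle contains exactly two of them.

A torus containing one of the circles is therefore $\rho$-invariant. Since $\rho$ reverses both Hamiltonian flows, it acts as $\varphi\mapsto-\varphi$ in angle coordinates centred at a fixed point. So it has four fixed points on the torus, and the torus contains two circles. By recurrence, the flow crosses $\Pi$ in both directions. ∎

## 4. Critical trajectories that miss the hyperplane

**Lemma 3.** A fibre contains a critical trajectory on which $|J_2|$ is bounded away from zero if and only if (2) and (3) hold for some $(s,\sigma)$. In that case $Q$ has three distinct real roots, and $D$ has a multiple zero on the oval.

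For given $(s,\sigma)$, these trajectories are two equilibria if $\sigma=\kappa$, and two circles interchanged by $\rho$ if $\sigma>\kappa$.

*Proof.* **Step 1: the oval.** Substitution of (2) gives
$$Q(s)=\lambda^2(\sigma-s)^2,\qquad Q(\sigma)=(\sigma-\kappa)(\sigma-s)^2. \tag{10}$$
Under (3), $Q$ is nonnegative at the two points $s<\sigma$ and negative further to the right. So it has three distinct real roots, and the multiple zero $(s,\lambda(s-\sigma))$ lies on the oval.

**Step 2: equilibria.** By the equations of motion, an equilibrium with $J_2\ne0$ has $r=0$ and $x=(\kappa,0,0)$. Then
$$b=\kappa J_1,\qquad a=\kappa^2+\kappa|J|^2,\qquad h=\kappa-\lambda^2+\frac a\kappa,\qquad g=a-\kappa\lambda^2+\frac{b^2}\kappa .$$
The polynomial $\kappa s^2-as+b^2+\lambda^2\kappa^2$ is positive at $0$ and equals $-\kappa^2J_2^2$ at $\kappa$. Its root $s\in(0,\kappa)$ satisfies (2) with $\sigma=\kappa$. By (5), $Q(\kappa)=0$ and $Q'(\kappa)=-\kappa J_2^2<0$. So (3) holds.

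**Step 3: Lagrange multipliers.** Now take a nonconstant critical trajectory with $|J_2|$ bounded away from zero.

The differentials $df_1,df_2$ are independent on it. Otherwise $x=\pm\sqrt\kappa J$, and $\dot p=\pm\sqrt\kappa J_2$ would make $p$ unbounded. Since the trajectory is nonconstant, $dH,df_1,df_2$ are independent too. Hence, for some constants $s,\beta,c$, the integral
$$F=G-sH+\beta f_1+2cf_2$$
has $dF=0$ at one point of the trajectory, and therefore along all of it.

Put $\gamma=J_1+c$ and $\delta=1+\beta$. The derivatives of $F$ in $x_2$ and $J_2$ give
$$\beta x_2+\gamma J_2=0,\qquad (r^2+\kappa\delta-s)J_2+\gamma x_2=0. \tag{11}$$

We claim that $r\not\equiv0$. Otherwise $J_1$ is constant and $x_2\equiv0$, so
$$\lambda x_1+J_1x_3=\kappa\lambda,\qquad J_1x_1-\lambda x_3=b .$$
Since $(\lambda,b)\ne(0,0)$, these equations make $x$ constant. Then $H=h$ makes $J_2$ constant, a contradiction.

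So $J_1$ is not constant, and (11) gives $\beta\ne0$ and
$$R_1:=r^2-\gamma^2/\beta+\kappa\delta-s=0 .$$
After a change of time, $\dot\gamma=-rJ_2$, $\dot r=-\gamma J_2/\beta$ is a linear system. It has a nonzero solution bounded on all of $\mathbb R$. Therefore $\beta<0$ and $s>\kappa\delta$, and the point $(J_1,p)$ runs around the whole ellipse $R_1=0$.

Next, $\delta\neq0$. If $\delta=0$, then $\partial F/\partial x_3=0$ reads $\lambda J_1=cp$. This holds on the ellipse, so $\lambda=c=0$ and $x_2=J_1J_2$. At a point with $p=0$, the equations $\partial F/\partial J_1=0$ and $f_2=b$ become
$$b=J_1(s+\kappa-x_1),\qquad b=J_1(x_1+J_2^2).$$
Thus $2b=J_1(s+\kappa+J_2^2)$. This cannot hold at both $J_1=\sqrt s$ and $J_1=-\sqrt s$.

**Step 4: an identity.** For any $s,\beta,c$ with $\beta\delta\ne0$,
$$F=\Psi+\delta(x_1-X_1)^2+\beta(x_2-X_2)^2+\delta(x_3-X_3)^2+R_1R_2, \tag{12}$$
where, with $y=J_1^2+p^2-s$,
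$$X_1=\frac{s-pr-\gamma J_1}\delta,\qquad X_2=-\frac{\gamma J_2}\beta,\qquad X_3=\frac{rJ_1-\gamma p}\delta,$$
$$R_2=J_2^2+\frac\beta\delta\,y,\qquad \Psi=s\Big(\lambda^2-s+\kappa\beta-\frac{c^2+\lambda^2}\delta\Big).$$
To check (12), complete the squares in $x$ and use
$$F|_{x=0}=(r^2-s+\kappa\beta)y+(r^2+\kappa\delta-s)J_2^2+s(\lambda^2-s+\kappa\beta),$$
$$\delta^2(X_1^2+X_3^2)=(\gamma^2+r^2-s)y+s(c^2+\lambda^2).$$

On our trajectory $dR_1\ne0$, so $dF=0$ gives
$$x=X,\qquad R_1=R_2=0. \tag{13}$$
Conversely, $dF=0$ at every solution of (13). Differentiating (12) in the parameters $s,\beta,c$ at such a point gives
$$H=-\Psi_s,\qquad f_1=\Psi_\beta=s\Big(\kappa+\frac{c^2+\lambda^2}{\delta^2}\Big),\qquad 2f_2=\Psi_c=-\frac{2sc}\delta. \tag{14}$$
In particular $s>0$. With $\sigma=s/\delta$, equations (14) and $F=\Psi$ are equivalent to $c=-b/\sigma$ and (2).

**Step 5: reality.** If $\delta<0$, then $R_2=0$ puts the ellipse inside the disc $y<0$. This is impossible, because its semi-axis $\sqrt{s-\kappa\delta}$ would exceed the radius $\sqrt s$.

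Thus $0<\delta<1$, and so $\sigma>\max(s,\kappa)$. Now $R_2=0$ puts the ellipse in $y>0$. Both of its semi-axes are smaller than $\sqrt s$, so it does not surround the disc. Hence the convex sets $\{R_1\le0\}$ and $\{y\le0\}$ in the $(J_1,p)$-plane are disjoint.

By convex Lagrange duality, they are disjoint exactly when $\min(|\beta|R_1+\mu y)>0$ for some $\mu>0$. With $\zeta=\sigma(1+\mu)$, this minimum is
$$\frac{c^2\mu}{1+\mu}+\frac{|\beta|\lambda^2\mu}{|\beta|+\mu}-|\beta|(s-\kappa\delta)-\mu s
=-\frac{s\,Q(\zeta)}{\sigma\zeta(\zeta-s)}. \tag{15}$$
Indeed, by (10) and $Q(0)=-b^2$, the two sides have the same residues at $\zeta=0$ and $\zeta=s$, the same leading term, and the same value at $\zeta=\sigma$. This proves (3).

Conversely, assume (2) and (3). Then $s>0$: the first equation of (2) gives $as>0$, and $a\geq0$ on a nonempty level of $f_1$. Put $\delta=s/\sigma$ and $c=-b/\sigma$. By (15), the set $R_1=0$ lies in $y>0$. It is an ellipse if $\sigma>\kappa$, and a point if $\sigma=\kappa$. So (13) defines two circles or two equilibria with $J_2\neq0$. By (14) they lie in the given fibre. ∎

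In the converse direction it is understood that $a\ge 0$. We use that direction only on regular orbits.

**Lemma 4.** The circles of Lemma 3 are nondegenerate and hyperbolic, with orientable separatrix diagrams.

*Proof.* The five functions $x_i-X_i,R_1,R_2$ trivialize the normal bundle of the circle in $\mathbb R^6$. By (12), the Hessian $\mathcal B$ of $F$ on this bundle has signature $(3,2)$ and a trivial negative subbundle.

Write $\theta=(s,\beta,c)$ and $\phi=(-H,f_1,2f_2)$. The circle depends smoothly on $\theta$. Differentiating $dF=0$ in $\theta_i$ gives normal fields $Y_i$ with $\mathcal B(Y_i,\cdot)=-d\phi_i$. By (14),
$$\mathcal B(Y_i,Y_j)=-\Psi_{\theta_i\theta_j}.$$
The $\mathcal B$-orthogonal complement $W$ of these fields is the normal plane of the circle in its energy level. On $W$, the form $\mathcal B$ is the Hessian of $G$ restricted to that level.

We have $\Psi_{cc}=-2s/\delta<0$. The Schur complement of this entry in the Hessian of $\Psi$ is
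$$\begin{pmatrix}-2+2c^2/(s\delta)&\kappa+(\lambda^2-c^2)/\delta^2\\ \kappa+(\lambda^2-c^2)/\delta^2&-2s\lambda^2/\delta^3\end{pmatrix}.$$
With $m=\sqrt{s-\kappa\delta}$, its determinant is
$$\delta^{-4}\,[\,4\lambda^2\delta m^2-(c^2+\lambda^2-\kappa\delta^2)^2\,].$$
The points $(J_1,p)=(-c,-\lambda\pm m)$ of the ellipse satisfy $y>0$. Hence $c^2+\lambda^2-\kappa\delta>2|\lambda|m$. Since $0<\delta<1$, the determinant is negative.

So $\mathcal B$ has a constant matrix of signature $(2,1)$ in the frame $Y_i$. It therefore has signature $(1,1)$ on $W$. By additivity of the first Stiefel–Whitney class, the negative line bundle in $W$ is trivial. Both null line bundles are isomorphic to it, so they are trivial too. ∎

## 5. Every component meets the hyperplane

**Proposition 5.** Every component of every fibre on a regular orbit meets $\Pi$.

*Proof.* First suppose that a torus misses $\Pi$. Applying $\rho$ if necessary, assume that it lies in $J_2>0$. We will deform the parameters $(\kappa,\lambda,a,b,h,g)$, keeping such a torus, until
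$$\kappa>h/2+\lambda^2/8. \tag{16}$$
This is contradictory. Indeed, $z\le h/2$, so (1) and (16) give
$$\ddot J_2=(z-2r^2+\lambda r-\kappa)J_2<0,$$
which cannot hold at a minimum of $J_2$ on the torus.

**Admissible paths.** Fix the sign of $b$. The parameters then correspond to pairs consisting of a monic cubic $Q$ with $Q(0)<0$ and an arbitrary function $D=s^2+k_1s+k_0-2\lambda v$. Here $\kappa=k_1+h-\lambda^2$.

Call a pair *admissible* if $Q$ has simple roots, $Q<0$ on $(-\infty,0]$, and $D$ has no multiple zero on the oval. Tori persist under small changes of the parameters. So we may assume that initially $b\ne0$ and that $Q$ and $D|_E$ have only simple zeros. By (5), $Q\le0$ for $s<0$. Hence the initial pair is admissible.

Along an admissible path with $\kappa>0$, the existence of a torus in $J_2>0$ is an open condition. It is also closed. To see this, take a Hausdorff limit $T$ of such tori. It is compact, connected, invariant under both flows, and contained in $J_2\ge0$. Since $Q$ has simple roots, $\dot J_2\ne0$ at all points of the fibre in $\Pi$. So $T$ misses $\Pi$. By Lemma 3, $T$ has no critical points. It is therefore open and closed in its fibre, and is a torus.

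The condition $\kappa>0$ needs checking only at the ends of a path. Replacing $s$ by $s-L$ in both $Q$ and $D$, with $L\ge0$, preserves admissibility and replaces $\kappa$ by $\kappa+L$. So we can translate far to the right, follow the translated path, and translate back.

**Construction of a path.** The number of zeros of $D$ on the oval is $0$, $2$ or $4$.

*No zeros, or no oval.* Choose $s_0$ so that $s-s_0$ has the sign of $D$ on the oval, if there is one. Add $N(s-s_0)$ to $D$ and let $N$ increase from zero. This fixes $h$ and $\lambda$ and adds $N$ to $\kappa$. So (16) eventually holds.

*Two zeros.* A line meets the cubic at most three times, and meets the oval an even number of times, counted with multiplicity. So the line through the two zeros crosses the oval transversally at exactly these points. Choose its affine equation $\ell=0$ so that $\ell D\ge0$ on the oval. Then $D+N\ell$ is admissible for all $N\ge0$.

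Rotate $\ell$ about a point of the chord inside the oval until it is a positive multiple of $s-s_0$. All the intermediate lines cross the oval transversally. So for large $N$ all the intermediate functions $D+N\ell$ are admissible. At the end $h$ and $\lambda$ have their original values, and $\kappa$ is as large as we wish.

*Four zeros.* The elliptic uniformization identifies the oval with $\mathbb R/\mathbb Z$, so that $v\mapsto-v$ becomes $\alpha\mapsto-\alpha$. By Abel's theorem, four distinct points of the oval are the zeros of a function of the form $D$ exactly when their sum is zero. That function is unique and depends continuously on the points.

Lift the zeros to $\alpha_1<\dots<\alpha_4<\alpha_1+1$. Cyclic relabelling changes their sum by one, so we may take $\sum\alpha_i=0$. Move them linearly to $(-\frac38,-\frac18,\frac18,\frac38)$. They stay distinct.

Now $D$ is even in $v$. So $\lambda=0$ and $D=(s-d_1)(s-d_2)$, with $d_1,d_2$ between the two smaller roots of $Q$. Keep these four numbers fixed and send the largest root of $Q$ to $+\infty$. Then $h\to\infty$ and $\kappa=h-d_1-d_2$, so (16) eventually holds.

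Thus every torus meets $\Pi$.

**Singular components.** A regular orbit $M$ contains a point of $\Pi$ with $x_2u\neq0$. To find one, take $(J,x)\in M$ with $J,x$ not collinear, rotate so that $J_2=0\neq x_2$, and then rotate generically about the second axis. This point is regular by Lemma 1.

By analyticity, regular points are dense in $M$. By Sard's theorem, so are the points of regular fibres. Hence every component of every fibre contains a Hausdorff limit of tori, and so meets $\Pi$. ∎

**Proof of Theorem 1.** The critical set of a fibre is compact and invariant. By Section 3, it meets $\Pi$ at a point with $u=0$ exactly when the value lies in $\Sigma_1$.

Suppose that $V$ has a multiple real root and the fibre meets $\Pi$ at a point with $u\ne0$. Then Lemma 1, (7) and (8) give $d(p)\le0$ for some real $p$. So the value again lies in $\Sigma_1$.

For a simple value, the critical set meets $\Pi$ exactly when the value lies in $\Sigma_2$. Critical sets that miss $\Pi$ are covered by Lemma 3, which also shows that every value in $\Sigma_3$ is critical. This proves part 1.

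By Proposition 5, a fibre is nonempty exactly when it meets $\Pi$. Part 2 follows from the remarks above, (7) and Lemma 1. Part 3 follows from Proposition 5 and Lemma 2. ∎

## 6. Equilibria

Consider a point of $M$ with $J_2=u=0$. On $\ker dH\subset TM$ we have
$$dz=-t\,dJ_1,\qquad \eta\,dJ_1=x_2\,dJ_2-p\,du .$$
By (9), half the Hessian of $G-wH$ on this space is
$$q=du^2+(r^2+\kappa-w)\,dJ_2^2+\eta\,dJ_1^2. \tag{17}$$

At this point $\{J_2,u\}=J_1^2-z=\eta$. Suppose $\eta\neq0$. Then $S=\{J_2=u=0\}\cap M$ is locally an invariant symplectic surface, and $(dJ_2,du)$ are coordinates on its symplectic normal plane. In them,
$$q=du^2+(r^2+\kappa-w)\,dJ_2^2+\eta^{-1}(x_2\,dJ_2-p\,du)^2 .$$
Use $x_2^2=-d(p)$ and the identity
$$d(p)=\Delta+(p^2+\eta)(r^2+\kappa-w). \tag{18}$$
They give
$$\det q=-\Delta/\eta,\qquad q|_{dJ_2=0}=\frac{p^2+\eta}{\eta}\,du^2. \tag{19}$$

**Proof of Theorem 2.** Recall that a point of rank zero is nondegenerate when the two linearized fields span a Cartan subalgebra. Equivalently, they are independent and some combination has four distinct eigenvalues [10].

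On $S$ we have $\dot p=x_2$ and $\dot x_2=-d'(p)/2$. This gives the equilibria with $J_2=0$. They have rank zero by (9).

Let $\eta\ne0$. The linearized field of $G-wH$ vanishes on $TS$, and on the normal plane it is governed by $q$. The linearized field of $H$ preserves both planes. On $TS$ its eigenvalues satisfy $\mu^2=-d''(p)/2$. With (19), this gives the stated criterion and the types.

If $\eta=0$, then (17) and $\{J_2,u\}=0$ show that the linearized field of $G-wH$ is nilpotent. So the point is degenerate.

The equilibria with $J_2\ne0$ were found in Step 2 of Lemma 3. They have rank zero by (9) with $w=\kappa$. The differentials $dr,dx_1,dx_2,dx_3$ are coordinates on $TM$ there. In these coordinates the linearized equations have the characteristic polynomial
$$\mu^4+(|J|^2-\kappa)\mu^2-\kappa J_2^2 .$$
It has one real and one imaginary pair of nonzero roots.

On the subspace $dr=0$, the quadratic part of $H$ is $-|dx|^2/\kappa$, which is definite. That of $G-\kappa H$ is $dx_1^2+dx_3^2-\langle J,dx\rangle^2/\kappa$, which is indefinite. So the two Hessians are independent, and the point is a nondegenerate centre–saddle. ∎

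## 7. Bifurcations of tori

We use these standard facts about atoms in a regular energy level [10, Chapters 2–3].

- An elliptic circle is a whole component of its fibre and gives the atom $A$.
- A saddle atom with $k$ critical circles has at most $k+2$ boundary tori. For $k=1$ it is $B$ if the separatrix diagram is orientable, and $A^*$ otherwise.
- If all separatrix diagrams are orientable, the atom is the product of a circle and a neighbourhood of a critical level of a Morse function on an oriented surface. The one with two vertices, no loops and two tori on each side is $C_2$.

We now prove Theorem 3. The fibre is assumed to contain no equilibrium.

### Simple values

The circles of Lemma 3 are isolated in the critical set of the fibre, by Lemma 4. The rest of this set is compact and invariant, and meets $\Pi$ transversally in finitely many points. By Lemma 3, every limit set in it meets $\Pi$. So each of its trajectories crosses $\Pi$ infinitely often, and is periodic.

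**Values in $\Sigma_2$.** At a critical point in $\Pi$ we have
$$df_1=\alpha_1\,dH+\alpha_2\,dG+\alpha_3\,df_2 .$$
Here $\alpha_2\ne0$, since the point is not an equilibrium. By (7), the transverse Hessian of $G$ is a nonzero multiple of the Hessian of $x_2^2+D(\pi(t))$. So a zero of multiplicity at least three gives degenerate circles. A double zero gives elliptic circles at a minimum of $D$, and hyperbolic circles at a maximum.

Each double zero gives $\nu$ critical points with $u>0$. An elliptic circle contains only one such point, by Lemma 2 applied to the tori around it. This gives $\nu$ atoms $A$.

At a maximum, $D$ has two further simple zeros on $E_\infty$, and the fibre meets $\Pi$ in $2\nu$ figure-eights. By Proposition 5, every component of the fibre is singular. Since $\alpha_2\ne0$, varying $g$ changes $n$ between $2$ and $4$. By Theorem 1, the atoms have $3\nu$ boundary tori in total. They contain at most $\nu$ circles. The bound $k+2$ now forces $\nu$ atoms $B$.

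**Values in $\Sigma_3$.** The oval carries a multiple zero, and the fibre meets $\Pi$. So this zero is double and unique, and $E_\infty$ carries exactly two zeros, counted with multiplicity. In particular $(s,\sigma)$ is unique.

The two zeros on $E_\infty$ are distinct. Otherwise the fibre would meet $\Pi$ only along elliptic circles, and its hyperbolic components would contradict Proposition 5. Thus the only critical circles are the two of Lemma 4. The fibre meets $\Pi$ in four circles, and there are two tori on each side.

A separatrix annulus that meets $\Pi$ contains a whole circle of the intersection, and hence a fixed point of $\rho$. It is $\rho$-invariant, so it joins the two critical circles.

An annulus that misses $\Pi$ would be a loop at one critical circle. In an orientable atom, the nearby tori on one side of a loop follow only that loop. They would miss $\Pi$, which is impossible.

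So all four annuli join the two critical circles, and together they contain all four circles in $\Pi$. The fibre is connected by Proposition 5, and the atom is $C_2$.

### A pairing lemma

**Lemma 6.** For a simple regular value with $n=4$, the two circles in which a torus meets $\Pi$ lie over the same arc of $\{D\le0\}$.

*Proof.* The claim is unchanged by deformation through such values. Perturb $\kappa$ and $\lambda$ so that $D$ has different minima on the two arcs. Then decrease $a$, which raises $D$, until one arc shrinks to a point.

Each arc accounts for two of the four zeros of $D$. So no multiple zero appears earlier, and there is no zero on the oval. The orbit stays regular by (4), since $D<0$ somewhere in $s>0$.

At the final moment the point is a nondegenerate minimum of $D$, and there is no equilibrium in the fibre. As shown above, the point corresponds to elliptic circles. Shortly before, every torus with a circle over the shrinking arc lies close to one of them. Hence both of its circles lie over that arc. The remaining tori have both circles over the other arc. ∎

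### Values in $\Sigma_1$

The real roots of $d$ are simple, since there is no equilibrium. So $x_2^2+d(p)=0$ consists of one circle over each interval of $\{d\le0\}$. By (17) and (19), these circles are degenerate if $\eta\Delta=0$, elliptic if $\eta\Delta<0$, and hyperbolic if $\eta\Delta>0$.

Let $\eta\Delta\neq0$. Then the fibre has no other critical points. Indeed, they would form a compact invariant set. It would meet $\Pi$ by Lemma 3, since $Q$ has a multiple root. Lemma 1 and (8) would then give a multiple real root of $d$.

This settles the elliptic case. Assume from now on that $\eta\Delta>0$.

**Orientability.** Suppose that the interval contains $j$ roots of $p^2+\eta$. By (18) they are interior points. The two null lines of $q$ are the stable and unstable directions. They are carried by the linearized equations
$$\dot\xi_1=\xi_2,\qquad \dot\xi_2=(x_1-r^2-\kappa)\xi_1,\qquad \xi=(dJ_2,du).$$
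Every line crosses $\xi_1=0$ transversally and in the same direction. By (19), the null lines make $2j$ such crossings per period in total. They never coincide, so each makes $j$ half-turns. The separatrix diagram is therefore nonorientable exactly when $j=1$.

**Two circles lie in different components.** Suppose that $\{d\le0\}$ has two intervals. The condition $\eta\Delta>0$ implies $w>0$, so increasing $g$ increases $Q$ near its double root.

An endpoint $p_i$ of the $i$-th interval gives a fixed point of $\rho$ on the $i$-th circle. In the energy level, the fixed set of $\rho$ is a curve through this point, with $dJ_2=0$ and $du\ne0$. By (19), its two halves enter the two sectors where $G-g$ has the sign of $(p_i^2+\eta)/\eta$. So every torus on that side that passes near the circle contains a fixed point whose image $(s,v)$ is near the point (8) with parameter $p_i$.

Choose the endpoints and the side as follows.

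- If $\eta>0$, choose any endpoints and increase $g$. The isolated point of $E$ becomes an oval, and $E_\infty$ is close to the curve (8).
- If $\eta<0$, then $d=\Delta<0$ at $p=\pm\sqrt{-\eta}$. If these two points lie in one interval, choose any endpoints and decrease $g$. The loop of $E$ splits off as an oval, and all four zeros stay on $E_\infty$.
- If $\eta<0$ and these two points lie in different intervals, choose the two endpoints between them and increase $g$. The curve $E$ becomes a single branch.

In each case the chosen side has the sign of $(p_i^2+\eta)/\eta$ for both $i$. On that side $n=4$, and the two chosen zeros belong to different arcs of $\{D\le0\}$.

If a separatrix joined the two circles, an adjacent torus on that side would pass near both. This contradicts Lemma 6. So each atom has one critical circle, and it is $A^*$ or $B$ according to its orientability. This proves Theorem 3. ∎
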